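# Maps with prescribed degrees and girth in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi and Fusy encoded plane and annular maps with prescribed face degrees and girth by weighted trees. Fusy and Lévêque extended this to the torus and left higher genus open. We give a bijection for every genus, any number of holes, every bound on the essential girth, and arbitrary face degrees. It yields a single system of equations for all genera. We also obtain closed formulas for the generating functions in every genus, with no parity restriction on the degrees.

## 1. Introduction

A *map* is a finite connected graph cellularly embedded in a closed oriented surface. It is *rooted* if a corner is marked. Some faces may be marked as *holes*. A map of genus $g$ with $n$ holes has *type* $(g,n)$. Type $(0,0)$ is excluded throughout: we treat a plane map by making its outer face a hole.

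Remove a point from each hole and lift the graph to the universal cover. The girth of the lifted graph is the *essential girth*. For type $(0,1)$ it is the ordinary girth. Essential girth at least 3 means "essentially simple".

### Previous results

- **Genus 0.** Bernardi and Fusy [BF] put plane maps of girth $d$ and outer degree $d$ in bijection with *$d$-branching mobiles*, preserving face degrees. They also treated annular maps whose separating girth equals the outer degree. Planar extensions appear in [AP, BG, BF2, BGMa].
- **Genus 1.** Building on [DGL], Fusy and Lévêque [FL] gave a bijection for toroidal maps of essential girth $d$. Their root face has degree $d$ and is enclosed by no other closed walk of length $d$. They left open the extension to higher genus, and an explicit series for toroidal $d$-angulations of essential girth $d$ for general $d$.
- **Any genus.** The bijections of [CMS, L, FG, BGiM] do not control the girth. Budd [Bu] counted maps with essential girth constraints by a substitution method, when all face degrees are even.

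### What is new

Theorem 1 is a bijection for all types $(g,n)$, all $d$ and all face degrees, with no condition on the root. To our knowledge, no bijection of this kind was known in any genus $g\ge2$, even for essentially simple triangulations. Corollary 2 extends the equations of [BF] to all genera. Theorem 3 gives closed formulas that allow odd degrees and odd $d$. Together they answer both questions of [FL].

The obstacle identified in [FL] is that for $g\ge 2$ Euler's formula leaves a surplus of weight with no obvious place to go. We use a greedy search that places the surplus canonically, at the roots of a spanning forest.

The weight rules come from [BF]. Tree tours that meet each external arc first at its tail, and their greedy construction, come from Bernardi [Be] and Kálmán–Tóthmérész [KT]. Non-planar matchings of buds appear in [FG]. Theorem 3 is proved by the substitution method of [BG, Bu], not from the bijection.

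## 2. Statements

### Forests

Our *trees* are plane trees in which each edge consists of two half-edges meeting at its midpoint. Vertices are black or white, and adjacent vertices may have the same colour. A half-edge is *black* or *white* according to its endpoint. We also allow *loose* half-edges, which end in a free tip instead of a vertex. Black vertices may carry *buds* and may be marked as holes.

A tree is rooted at the midpoint of an edge, whose halves are called *first* and *last*. A half-edge is *lower* if it leads from its midpoint away from the root, and *upper* otherwise. The *tour* starts at the root, walks around the part beyond the first half, then around the part beyond the last half.

Let $T_1,\dots,T_r$ be trees, toured in this order. A white or loose half-edge is *due* when the tour runs along it towards its midpoint. A *matching* pairs these half-edges with buds by the following procedure.

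The unmatched buds seen so far are stored in a *stack* (a word whose last letter is the top) and a list of nonempty words called *rings*. Initially there is one ring, consisting of an extra bud $o$. At the start of each tree, the most recent ring leaves the list and becomes the stack. Then:

- Each bud is pushed on the stack when the tour passes it.
- A white half-edge, when due, is matched with the top bud, which is popped.
- A loose half-edge, when due, is matched with any stored bud $b$ other than the top one. There are two cases.
  - **Split:** if the stack is $\mathbf u\,b\,\mathbf v$, it becomes $\mathbf u$, and $\mathbf v$ is a new ring.
  - **Merge:** if $b$ lies in a ring $\mathbf v\,b\,\mathbf v'$, that ring is removed and $\mathbf v'\mathbf v$ is appended to the stack.

We require that a ring is available for each tree, and that no ring remains at the end. We also require that, in each tree, the bottom bud of the stack is matched with the last half of the root edge.

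Fix $d\ge1$. A *$d$-forest* is a sequence of trees with integer weights on the half-edges. Loose half-edges have weight 0, and the other weights have the following signs.

| | upper | lower |
|---|---|---|
| white | $\ge0$ | $>0$ |
| black | $<0$ | $\le0$ |

The weight of an edge or vertex is the sum of the weights of its half-edges. The degree of a black vertex counts its buds and half-edges, omitting the root edge of $T_1$. We impose three rules.

1. Every non-root edge has weight $d-2$. The root edge has weight at most $0$ in $T_1$, and at most $d-2$ in the other trees.
2. Every white vertex has weight $d$.
3. For every black vertex, degree plus weight equals $d$, or $-d$ if it is marked as a hole.

**Theorem 1.** *For every $d\ge1$, rooted maps of essential girth at least $d$ are in bijection with $d$-forests equipped with a matching. Under this bijection:*

- *faces of degree $k$ correspond to black vertices of degree $k$, and holes to holes;*
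- *vertices correspond to white vertices;*
- *edges correspond to edges other than the root edge of $T_1$;*
- *the genus equals the number of merges.*

### Equations for all genera

Call $(h;\mathbf a)$ a *state*, where $h$ is the height of the stack and $\mathbf a=(a_1,\dots,a_p)$ lists the ring lengths. Define linear operators acting on the right. For $h\ge1$, let $(h;\mathbf a)\mathsf P_\pm=(h\pm1;\mathbf a)$ and
$$(h;\mathbf a)\mathsf L=\sum_{c=1}^{h-1}(h-1-c;\mathbf a,c)+q\sum_{i=1}^p a_i\,(h+a_i-1;\mathbf a\setminus a_i).$$
These three operators kill states with $h=0$. Let $(0;\mathbf a,c)\mathsf N=(c;\mathbf a)$, and let $\mathsf N$ kill all other states.

Define operator-valued power series $Y_j$ in $z,t_d,t_{d+1},\dots$ by
$$Y_j=[u^{d-j}]\Big(1-z\sum_{i\ge0}u^i\,\mathsf P_-Y_{d-2-i}\Big)^{-1}\mathsf P_-\qquad(j\ge1),$$
$$Y_j=\delta_{j,0}\mathsf L+\sum_{k\ge d}t_k[u^{k-d+j}]K^{k-1}\qquad(j\le0),$$
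where $K=\mathsf P_++z\sum_{i\ge1}u^iY_{d-2+i}$. Put $Z_0=\mathsf L$, $Z_j=Y_j$ for $j\ge1$, and
$$\mathsf T_1=\sum_{\substack{j\ge0\\ i+j\le0}}\sum_{k\ge d}t_k\big([u^{k-d+i}]K^k\big)Z_j,\qquad \mathsf T=z\sum_{\substack{j\ge0\\ i+j\le d-2}}Y_iZ_j .$$

**Corollary 2.** *Give a map weight $q^g$, times $z$ per edge and $t_k$ per face of degree $k$. The series of rooted maps without holes and of essential girth at least $d$ is the coefficient of $(0;\emptyset)$ in $(1;\emptyset)\,\mathsf T_1(1-\mathsf N\mathsf T)^{-1}$.*

*Proof.* The operator $Y_j$ records the effect of a lower half-edge of weight $j$ and everything beyond it. Its equations decompose this subtree at the endpoint of the half-edge according to rules 1–3, with $u$ tracking the upper weights. They determine $Y_j$ order by order in $z$.

The operators $\mathsf T_1$ and $\mathsf T$ describe whole trees. The last half of a root edge is white or loose. In $T_1$ the first half is black, since otherwise the first half-edge to be due would find only $o$. A stack that empties too early is killed. Now apply Theorem 1. ∎

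### Closed formulas

For $g\ge1$, let
$$E_{g,d}=\sum_M|\mathrm{Aut}\,M|^{-1}\prod_f t_{\deg f},$$
summed over unrooted maps of type $(g,0)$ and essential girth at least $d$. Applying $\sum_k kt_k\,\partial/\partial t_k$ gives the series of rooted maps.

Put $X=z+S+R/z$ and $C(X)=\sum_{m\ge0}\frac1{m+1}\binom{2m}m X^{-2m-1}$, expanded in powers of $1/z$. For $j\ge0$ define
$$c_j=[z^{-j}]\,C(X),\qquad p_j=R^j\,[z^j]\Big(X-\sum_{k\ge d}t_kX^{k-1}\Big).$$
The $c_j$ are polynomials in $R,S$. For instance $c_1=1$, $c_2=-S$ and $c_3=S^2-R+1$.

**Theorem 3.** *The equations $c_{d-1}=p_{d-1}$ and $c_d=p_d$ determine unique power series $R,S$ in the $t_k$ with constant terms $1$ and $0$. Set $u_j=c_j$ for $j<d$, $u_j=p_j$ for $j\ge d$, and*
$$\mu_m^\pm=\sum_{j\ge1}\binom{j+m}{2m+1}u_j\,(\pm\sqrt R)^{1-j}.\tag{1}$$
*Then*
$$E_{1,d}=-\tfrac1{24}\log(\mu_0^+\mu_0^-),\qquad E_{g,d}=\mathcal P_g\big(1/\mu_0^\pm,\mu_1^\pm,\dots,\mu_{3g-3}^\pm\big)\quad(g\ge2).\tag{2}$$
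*Here $\mathcal P_g$ is the classical polynomial for unconstrained maps, so it does not depend on $d$. In particular, the rooted series are algebraic when the face degrees are bounded.*

For $d$-angulations with $d\ge3$ and weight $t$ per face, the equations become $c_d=0$ and $c_{d-1}=-tR^{d-1}$. The rooted toroidal series begin as follows.

| $d$ | series |
|---|---|
| 3 | $t^2+10t^4+97t^6+\cdots$ |
| 4 | $t+7t^2+\cdots$ |
| 5 | $20t^2+1855t^4+\cdots$ |

As a check, counting matched forests directly also gives $1,10$ for $d=3$ and $1,7$ for $d=4$.

## 3. Girth and flows

Let $M$ be a rooted map, and let $M^+$ be $M$ with a small loop drawn in the root corner. Describe $M^+$ by its darts, the edge involution $\alpha$, the rotation $\sigma$ around vertices, and $\varphi=\sigma\alpha$. A dart $x$ belongs to a vertex $v(x)$, an edge $e(x)$ and a face $f(x)$, which are its cycles under $\sigma$, $\alpha$ and $\varphi$. Call $o$ the dart inside the loop, so that $\varphi o=o$.

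Let $H$ be the digraph whose nodes are the cells (vertices, edges and faces) of $M^+$, with two arcs for each dart:
$$A_x:e(x)\to v(x),\qquad B_x:f(x)\to e(x).$$
Give each node a *supply* $s$:

- $-d$ for a vertex, and $d-2$ for an edge of $M$;
- $k-d$ for a face of degree $k$ in $M$, or $k+d$ if it is a hole;
- $0$ for $e(o)$ and $f(o)$.

A *flow* assigns nonnegative integers to the arcs so that every node has nonnegative *excess*, defined as supply plus inflow minus outflow. Since $H$ is acyclic, there are finitely many flows.

A *region* is a set $U$ of cells of $M$ whose union is open in the surface. Equivalently, no arc goes from another cell of $M$ into $U$. Let $\chi(U)$ be its number of vertices and faces minus its number of edges. Let $|\partial U|$ count the sides of its faces that lie on edges outside $U$. Summing supplies gives
$$s(U)=|\partial U|-d\,\chi(U)+2d\cdot\#\{\text{holes in }U\}.\tag{3}$$
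A connected region is an orientable surface of Euler characteristic $\chi(U)$. Hence $\chi(U)\le0$ unless $U$ is an open disc or the whole sphere. By a *disc* we mean a region that is an open disc and contains no hole.

**Lemma 4.** *The following are equivalent:*

- *(a) $M$ has essential girth at least $d$;*
- *(b) every disc $U$ has $|\partial U|\ge d$;*
- *(c) every region has nonnegative supply;*
- *(d) $H$ has a flow.*

*Proof.* (a)⇒(b). Lift the disc to the universal cover, which is a plane. The edges with exactly one side in the lifted disc form a nonempty graph with even degrees and at most $|\partial U|$ edges. This graph contains a cycle.

(b)⇒(c). Apply (3) to each component, recalling that type $(0,0)$ is excluded.

(c)⇒(d). Gale's theorem [G] says that a digraph with integer supplies and unbounded capacities has a flow if and only if every node set with no entering arc has nonnegative supply. Apply it to the cells of $M$, and put zero on the four remaining arcs.

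(d)⇒(a). Lift the flow to the cover. A cycle of length $\ell$ in the lift of $M$ encloses finitely many cells and no hole. No arc enters this set, so its supply is nonnegative. By the computation in (3), that supply is $\ell-d$. ∎

## 4. Explorations

This section ignores weights. Order the arcs cyclically around each node of $H$:

- at a vertex, $A_x$ is followed by $A_{\sigma x}$;
- at a face, $B_{\varphi x}$ is followed by $B_x$;
- at an edge $\{x,y\}$, the order is $A_x,B_x,A_y,B_y$.

An *angle* lies between two consecutive arcs at a node. We label angles by darts. At the tail of $A_x$, the angles before and after it are labelled $\sigma x$ and $x$. At its head they are labelled $x$ and $\sigma x$. For $B_x$, replace $\sigma$ by $\varphi$. These rules are consistent because $\varphi=\sigma\alpha$.

The *tour* of a subtree of $H$ moves from an angle to the next arc. If that arc is in the subtree, the tour traverses it and continues from the angle following it at the other end. This preserves the label. Otherwise the tour *skips* the arc. An arc is *opened* when skipped at its tail and *closed* when skipped at its head.

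A *partial exploration* is a sequence $F_0,\dots,F_r$ of node-disjoint subtrees, toured in turn. The tree $F_0$ is the single node $f(o)$, and its tour opens $B_o$. Each later tree is rooted at the head $e(b)$ of an arc $B_b$ left open by the earlier tours. Its tour starts just after $B_b$ and ends by closing $B_b$. We require:

- **(E1)** no arc is closed before it is opened;
- **(E2)** every vertex of $M$ has an arc that is not skipped.

A third condition, fixing the choice of $b$, is added below.

### From explorations to matched forests

If an angle labelled $x$ is visited, then $A_x$ or $B_x$ is skipped. For $x=o$ this is clear. Otherwise consider the first appearance of the label $x$. A traversal keeps the label. Closing an arc, or starting a tree from an open arc, restores the label seen just before that arc was opened. So $x$ first appears when $A_x$ or $B_x$ is opened.

Thus, when $e(x)$ is in the forest, at most one of $A_x,B_x$ is. Call $x$ *white* if $A_x$ is in the forest, *black* if $B_x$ is, and *loose* otherwise. For $x\ne o$, draw a bud named $x$ at $f(x)$ in place of each skipped $B_x$. Each $F_i$ with $i\ge1$ becomes a tree $T_i$, whose root edge has first half $\alpha b$ and last half $b$.

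Write the letter $x$ for an open arc $B_x$, and $\bar x$ for an open arc $A_x$. For loose $x$, the tour opens $A_x$ and immediately closes $B_x$; we count this as one step. So $x$ and $\bar x$ are never present together. The *link* of $x$ is the dart $\varphi x$, and the link of $\bar x$ is $\sigma x$.

We arrange the letters into a stack and rings, maintaining the following invariant.

**(I)** *The bottom of the stack is the starting bud $b$. Every other letter is immediately preceded by its link, barred or not, where rings are read cyclically. The top of the stack is the current label.*

Initially the only ring is $o$. To start a tree, rotate the ring containing $b$ so that $b$ comes first, and make it the stack. Its top is $\varphi b$, the current label. The table lists all steps that skip arcs, and each preserves (I).

| Step | Label | Operation |
|---|---|---|
| open $B_x$ | $\varphi x\to x$ | push $x$ |
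| open $A_x$, $x$ black | $\sigma x\to x$ | push $\bar x$ |
| close $B_x$, $x$ white | $x\to\varphi x$ | pop $x$ |
| close $A_x$ | $x\to\sigma x$ | pop $\bar x$ |
| $x$ loose, stack $\mathbf ux\mathbf v$ | $\sigma x\to\varphi x$ | stack $\mathbf u$, new ring $\bar x\mathbf v$ |
| $x$ loose, in a ring rotated to $x\mathbf v$ | $\sigma x\to\varphi x$ | remove the ring, append $\bar x\mathbf v$ to the stack |

The stack empties exactly when $B_b$ is closed, at the end of the tour.

Every ring contains an unbarred letter. Otherwise, by (I), it would be a cycle of $\sigma$ whose arcs have all been skipped, contradicting (E2). We may therefore impose, from now on:

- **(E3)** each starting bud $b$ is the first unbarred letter of the most recent ring.

An *exploration* is a partial exploration that covers all nodes. In that case no ring remains.

Suppose instead that some node is uncovered. Since $H$ is connected, some arc has exactly one covered end. By (E1) that end is its tail, so the arc is open and a ring exists. Then (E3) prescribes the next root, which is an uncovered node.

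Erase the barred letters from the table. What remains is exactly the procedure of Section 2, matching each non-black half-edge $x$ with the bud $x$.

**Proposition 5.** *This is a bijection from rooted maps equipped with an exploration to sequences of unweighted trees equipped with a matching. The genus is the number of merges.*

*Proof.* We construct the inverse. Take the half-edges as darts, and let $\alpha$ exchange the two halves of each edge. Name each bud after its matched half-edge. Every dart $x\ne o$ then appears exactly once around a black vertex. Let $\varphi x$ be the dart preceding it there, and put $\varphi o=o$ and $\sigma=\varphi\alpha$. These choices are forced. We must check that the white vertices are the cycles of $\sigma$, and that the trees form an exploration.

Repeat the matching procedure, now with barred letters. Push $\bar x$ when the tour runs along a black half-edge $x$ towards its vertex. Treat loose half-edges and new trees as above. At each corner of a white vertex, pop barred letters until a bud is on top. For each $\bar x$ popped, attach an arc $A_x$ to that corner, in order. No letter remains at the end, so every $A_x$ gets attached to a white vertex.

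By induction on time, the link condition in (I) holds, together with these two facts:

- (i) On reaching a midpoint along $x$, after any matching, the top is $\varphi x$ unless the tour has ended. At the start of a tour this holds with $x=b$.
- (ii) At a black vertex, just after the bud or half-edge $x$, the top is $x$.

Indeed, by (i), the tour leaves a midpoint along $x$ with $\varphi\alpha x=\sigma x$ on top. So a newly created $\bar x$ has the correct link. By (ii), a bud $x$ is pushed onto $\varphi x$, and the tour leaves a black vertex along $x$ with $\varphi x$ on top. Finally, matching a white or loose $x$ leaves its link $\varphi x$ on top.

Now consider a white vertex. Just after we arrive along $x$, or pop $\bar x$, the top is $\sigma x$. If this letter is barred, $A_{\sigma x}$ is attached next. If it is a bud, it is matched with the next white half-edge, which is therefore $\sigma x$. In both cases $A_{\sigma x}$ follows $A_x$. So the white vertices are exactly the cycles of $\sigma$.

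Each tree is joined to an earlier one, or to $f(o)$, by its starting arc. Hence we obtain a connected map $M^+$, and deleting the loop $e(o)$ gives a rooted map $M$. The trees and $f(o)$ span $H$. Condition (E1) holds because letters are created before they are removed, and (E2) and (E3) hold by construction. The two constructions are mutually inverse.

Suppose there are $r$ trees, $p$ splits and $m$ merges. A tree with $\ell$ loose half-edges has $1-\ell$ more vertices than edges. Euler's formula for $M^+$ therefore gives $2-2g=1+r-p-m$. Counting rings created and used gives $1+p=r+m$. Hence $g=m$. ∎

## 5. The canonical exploration

Call a flow *good* for an exploration if:

- it vanishes outside the forest;
- its excess is zero except at the roots of $F_1,\dots,F_r$;
- it is positive on every forest arc directed away from the root.

**Proposition 6.** *If $H$ has a flow, then exactly one exploration has a good flow, and that good flow is unique.*

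*Proof. Existence.* Run the tours, deciding each arc when it is first met.

- If it is met at its head, keep it.
- If it is met at its tail, discard it when some flow vanishes on it and on all arcs already discarded. Otherwise keep it.

Kept arcs are traversed and discarded arcs are skipped. Every flow vanishes on $B_o$, so $B_o$ is discarded. Let $\Psi$ be the set of flows vanishing on the arcs discarded so far. It is finite and nonempty, and it only shrinks. An arc kept at its tail is positive in every flow of $\Psi$.

As long as the kept arcs form a forest, those kept at their heads point towards the root, and those kept at their tails point away. So in any flow of $\Psi$ we can send one unit from a node up to any ancestor without making an arc negative.

We claim that a newly kept arc $a$ leads from the current node $\nu$ to an unvisited node $\nu'$. Suppose $\nu'$ has been visited. Its tour is unfinished, because $a$ had not been met. So $\nu'$ is an ancestor of $\nu$.

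Take any flow in $\Psi$. Send one unit from $\nu$ up to $\nu'$, and back to $\nu$ along $a$. If $\nu$ is the head of $a$, this increases the flow on $a$. If $\nu$ is the tail, it decreases a positive value. No excess changes, so the result is again in $\Psi$. Thus $\Psi$ is stable under adding a fixed nonzero vector, which contradicts its finiteness. This proves the claim.

Each tour therefore builds a tree. Condition (E1) holds by construction. Condition (E2) holds because every vertex needs positive inflow. By Section 4, we can continue according to (E3) until all nodes are covered.

In the final set $\Psi$, choose a flow maximizing the total excess at the roots. If another node had positive excess, we could send a unit from it to its root. So this flow is good.

*Uniqueness.* Take any exploration with a good flow $\psi$. We show by induction on time that it makes the same decisions as the procedure above.

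An arc first met at its head is in the forest, by (E1). An arc outside the forest is discarded by the procedure, with $\psi$ as the witness.

It remains to consider a forest arc $a$ first met at its tail. Let $Q$ be the subtree beyond $a$. Its nodes have zero excess, so $s(Q)=-\psi(a)<0$. Every other arc entering $Q$ is closed during the tour of $Q$. By (E1) it was opened earlier, at a node outside $Q$, hence before $a$ was met. So all these arcs are already discarded. Since $s(Q)<0$, no flow vanishes on them and on $a$, and the procedure keeps $a$.

Finally, the value of a good flow on a forest arc is determined by the supply of the subtree beyond it. ∎

**Proof of Theorem 1.** By Lemma 4 and Proposition 6, rooted maps of essential girth at least $d$ correspond bijectively to rooted maps equipped with an exploration and a good flow $\psi$.

Apply Proposition 5, and give the half-edge $x$ the weight $\psi(A_x)-\psi(B_x)$. Since $\psi$ is supported on the forest, these weights determine it. The forest arcs directed away from the root are the lower white and the upper black half-edges. So the sign conditions on $\psi$ are exactly the sign table of Section 2. The excess conditions at edges, vertices and faces are exactly rules 1, 2 and 3. ∎

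### The plane and annular cases

Let $M$ have type $(0,1)$, with the root in the hole. The total supply is zero, so all excesses vanish. The cells of $M$ in $F_1$ then form a region of supply zero containing the hole. By (3), a proper region containing the hole has positive supply. So there is a single tree, and it has no loose half-edge. Away from the root it obeys the three weight rules of a $d$-branching mobile, with a different convention for half-edges of weight zero.

We can also control the separating girth of annular maps. The proofs of Propositions 5 and 6 allow arbitrary supplies on the faces of $M$. In type $(0,2)$, give the holes $f_1,f_2$ the supplies $\deg f_1+e$ and $\deg f_2-e$, where $e\ge1$.

A connected region containing $f_1$ then has nonnegative supply. A connected region $U$ containing $f_2$ but not $f_1$ has supply at least $|\partial U|-e$, and its boundary contains a separating cycle. Equality holds when $U$ is one side of a separating cycle. So a flow exists exactly when the essential girth is at least $d$ and the separating girth is at least $e$.

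These maps are therefore encoded by the merge-free matched forests in which rule 3 has the values $-e$ and $e$ at the two holes. The annular bijection of [BF] requires $e=\deg f_1$; here $e$ is arbitrary.

## 6. Proof of Theorem 3

Let $D_{\ell,d}$ count plane maps of girth at least $d$, rooted in an outer face of degree $\ell$, with weight $t_k$ per inner face of degree $k$. Trees are included, and $D_{0,d}=1$.

We use the classical solution for unconstrained maps. See [ACKM] and [E, Chapter 3, in particular Corollary 3.5.1]; the higher-genus formula is restated in [BGMi, Appendix C].

**Theorem A.** *Let $u_j=R^j[z^j]\big(X-\sum_{k\ge1}t_kX^{k-1}\big)$, where $R,S$ are the series with constant terms $1,0$ determined by $u_0=0$ and $u_1=1$. Then*
$$\sum_{\ell\ge0}D_{\ell,1}X^{-\ell-1}=\sum_{j\ge1}u_jz^{-j}.\tag{4}$$
*With $\mu_m^\pm$ defined by (1), the formulas (2) hold for $d=1$, for certain universal polynomials $\mathcal P_g$ over $\mathbb Q$.*

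**Lemma 7.** *There are power series $\tau_1,\dots,\tau_{d-1}$ in $t_d,t_{d+1},\dots$, without constant terms, such that substituting $t_i=\tau_i$ for $i<d$ sends $E_{g,1}$ to $E_{g,d}$ for all $g\ge1$, and $D_{\ell,1}$ to $D_{\ell,d}$ for all $\ell$.*

*Proof.* It suffices to pass from $d$ to $d+1$. Let $M$ have type $(g,0)$ or $(0,1)$, and essential girth at least $d$. A *$d$-disc* is a disc $U$ with $|\partial U|=d$. By (3), a connected hole-free region of supply zero is a $d$-disc or the whole torus.

Regions have nonnegative supply, and
$$s(U\cup U')+s(U\cap U')=s(U)+s(U').\tag{5}$$
So hole-free regions of supply zero are closed under union.

On the torus, the union of two proper such regions is again proper. Indeed, each is a disjoint union of open discs, so its complement carries all of the first homology of the torus. The two complements must meet, because the intersection form is nonzero. In all cases, then, the maximal $d$-discs are disjoint.

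Replace each maximal $d$-disc by a single face of degree $d$, obtaining the *core* $M'$. Regions of $M'$ give regions of $M$ with the same supply. So $M'$ is *reduced*: it has essential girth at least $d$, and its only $d$-discs are single faces. Each removed disc is a *filling*, that is, a plane map of girth $d$ bounded by a simple $d$-cycle.

Conversely, put arbitrary fillings into the non-hole faces of degree $d$ of a reduced map $M'$. Let $U$ be a region of the result, and let $V$ be the interior of one filling. Then $s(V)=0$, and $s(U\cap V)\ge0$ by Lemma 4 applied to the filling. So (5) gives $s(U\cup V)\le s(U)$.

Adding to $U$ all the fillings it meets gives a region $U'$ of $M'$ with $0\le s(U')\le s(U)$. Hence the filled map has essential girth at least $d$. If $U$ is a $d$-disc, then $U'$ is a connected union of $d$-discs, hence a $d$-disc, hence a single face of $M'$. So the core of the filled map is $M'$.

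Let $G$ be the series of fillings rooted on their boundary. For either type, let $I(t_d,t_{d+1},\dots)$ count reduced maps. Labelling and rooting the faces of degree $d$ of the core accounts for the automorphism weights. We conclude that maps of essential girth at least $d$ are counted by $I(G,t_{d+1},\dots)$.

By Lemma 4, the maps of essential girth at least $d+1$ are those among them with no $d$-disc. They are counted by $I(0,t_{d+1},\dots)$.

The series $G$ has no constant term, and the monomial $t_d$ has coefficient 1 in it. So the equation $G=0$ has a unique power series solution $t_d=\xi(t_{d+1},\dots)$ without constant term. This one substitution passes from $d$ to $d+1$ for all these types. ∎

**Proof of Theorem 3.** Apply the substitution of Lemma 7 to Theorem A. The formulas (2) then hold for $E_{g,d}$. It remains to express the $u_j$, $R$ and $S$ without the $\tau_i$.

A plane map of girth at least $d$ and outer degree less than $d$ is a tree, since otherwise its outer boundary would contain a cycle. So the left side of (4) becomes $C(X)+O(X^{-d-1})$. Comparing coefficients gives $u_j=c_j$ for $0\le j\le d$.

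For $k<d$, the Laurent polynomial $X^{k-1}$ has degree at most $d-2$ in $z$. Hence $u_j=p_j$ for $j\ge d-1$. The two ranges overlap at $j=d-1$ and $j=d$, which gives the two equations for $R$ and $S$.

For uniqueness, work at $t_k=0$, $R=1$, $S=0$. There
$$C(z+1/z)=1/z,\qquad C'(z+1/z)=-\sum_{m\ge1}z^{-2m}.$$
It follows that $c_j-p_j$ vanishes at this point. Its gradient in $(R,S)$ is $(0,-1)$ for even $j$ and $(-1,0)$ for odd $j$. The Jacobian of the two equations is therefore invertible, and the formal implicit function theorem gives uniqueness.

For bounded degrees the equations are polynomial, so $R$, $S$ and the rooted series are algebraic. ∎
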